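\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}

\title[A short proof of a boundary $C^2$ estimate]{A short proof of the pointwise boundary $C^2$ estimate for degenerate Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Savin proved that a convex solution of
$$\det D^2 u=g\, d_{\p\Om}^\alpha, \qquad \alpha>0,$$
is $C^2$ at a boundary point where $\Om$ has an interior tangent ball, $g$ is continuous and positive, and the boundary values are $C^2$ and separate quadratically from the tangent plane. We give a short proof under the same hypotheses. It rests on a comparison of the solution with two slidings of itself, and on a maximum principle for a first order quantity.
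\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the second order behavior at the boundary of convex solutions to
\begin{equation}\label{eq}
\det D^2u=g(x)\, d_{\p\Om}^\alpha \quad\mbox{in $\Om$}, \qquad \alpha>0.
\end{equation}
Here $\Om\subset\R^n$, $n\ge2$, is a bounded convex domain, $d_{\p\Om}$ is the distance to its boundary, and the equation holds in the sense of Alexandrov.

For a positive right hand side, boundary estimates go back to Ivochkina \cite{I}, Krylov \cite{K} and Caffarelli, Nirenberg and Spruck \cite{CNS}, and their pointwise form is due to Savin \cite{S1}. The degenerate case was treated in the plane by Hong, Huang and Wang \cite{HHW}, and in all dimensions by Savin \cite{S2}. The results of \cite{S2} underlie the Schauder theory of Le and Savin \cite{LS} and their proof that Monge-Amp\`ere eigenfunctions are smooth up to the boundary. Negative powers were studied by Savin and Zhang \cite{SZ}.

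We write $x=(x',x_n)$ and, as in \cite{S2}, call a map $Ax=(x'+\tau x_n,x_n)$, $\tau\in\R^{n-1}$, a {\it sliding} along $x_n=0$. Suppose that $0\in\p\Om$, $\Om\subset\{x_n>0\}$ and $u(0)=0$. Then $\nabla u(0)=0$ means that $u\ge0$ and that there is no $\sigma>0$ with $u\ge\sigma x_n$ in $\Om$. Our purpose is to give a short proof of the main theorem of \cite{S2}.

\begin{thm}[{\cite[Theorem 1.1]{S2}}]\label{T0}
Let $\Om\subset\{x_n>0\}$ have an interior tangent ball at $0\in\p\Om$. Let $u\in C(\ov\Om)$ be a convex solution of \eqref{eq}, where $g\ge0$ is continuous at $0$ and $g(0)>0$. Suppose that $u(0)=0$, $\nabla u(0)=0$ and
$$u(x)=Q_0(x')+o(|x'|^2)\qquad\mbox{as $x\to0$ on $\p\Om$,}$$
with $Q_0$ a positive definite quadratic form. Then, for some sliding $A$,
$$u(Ax)=Q_0(x')+a\,x_n^{2+\alpha}+o\left(|x'|^2+x_n^{2+\alpha}\right),$$
where $a=g(0)/\big((1+\alpha)(2+\alpha)\det D^2Q_0\big)$. In particular $u$ is $C^2$ at $0$, that is, it differs from a quadratic polynomial by $o(|x|^2)$.
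\end{thm}

The difficulty is that the sections $\{u<h\}$ could be much wider than $\sqrt h$ in some tangential directions, in which case their normalized limits have discontinuous boundary values. In \cite{S2} this is ruled out by a localization theorem. Its proof is an induction on the number of such directions, based on tangent cones and on two Pogorelov type estimates, one of them for an obstacle problem. A Liouville theorem, which uses the localization theorem again, then identifies the limits.

We need none of these steps. To describe the idea, let $v$ be a smooth solution of the model problem $\det D^2v=x_n^\alpha$, $v(x',0)=\frac12|x'|^2$. The quantity
$$P=x\cdot\nabla v-v-\tfrac12|\nabla_{x'}v|^2$$
is invariant under slidings and satisfies
$$\nabla P=D^2v\,(x'-\nabla_{x'}v,\,x_n),\qquad v^{il}P_{il}=n+\alpha-\Delta_{x'}v,$$
where $(v^{il})=(D^2v)^{-1}$. At a point where $\theta x_n^{2+\alpha}/(2+\alpha)$ touches $P$ from above, these identities give $\det D^2_{x'}v=1/\theta$ and $\Delta_{x'}v\ge n-1$. If we also know that $D^2_{x'}v\le I$, then $\theta=1$. We prove this tangential bound for the limits of $u$, degenerate or not, directly from the comparison principle, and we choose the scales so that a touching point exists. The outcome is a sharp bound for the growth of $u$ in the normal direction, from which Theorem \ref{T0} follows quickly. No boundary regularity theory is used; the classical facts that we quote are listed in Section \ref{s3}.

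Several ideas are borrowed. Rescaling by slidings, and summing the slidings over dyadic scales, come from \cite{S1,S2}. The closest antecedents of our two main steps are in \cite[Section 7]{S2}. There the bound $D^2_{x'}v\le I$ and a maximum principle for $v_n/x_n^{1+\alpha}$ are used, once the localization theorem is available. The function $P$ is the height of the Legendre transform above the obstacle that appears in \cite[Section 6]{S2}. Bounding second differences by comparing a solution with an average of transformed copies is a device of Bedford and Taylor \cite{BT}; see \cite{JT,LLMZ} for related comparisons in problems of Neumann type. Our scales are P\'olya peaks \cite{DS}, and the normalization of sections for a doubling measure is due to Caffarelli \cite{C3}. The minimum of $u$ over horizontal slices is also used by Le \cite{Le}, for a different purpose. We do not reprove the other results of \cite{S2}, such as the uniform versions of the estimate, or the localization theorem for boundary values that are not $C^2$ at the origin.

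In Section \ref{s2} we normalize the problem and state the growth estimate. Section \ref{s3} contains the quoted facts and the rescalings. The tangential bound is proved in Section \ref{s4} and the growth estimate in Section \ref{s5}. Section \ref{s6} completes the proof.

\section{Statement of main results}\label{s2}

We identify $k\in\R^{n-1}$ with $(k,0)\in\R^n$ and set
$$\beta:=2+\alpha,\qquad \kappa:=\frac1{\beta(\beta-1)},\qquad U(x):=\frac12|x'|^2+\kappa x_n^\beta .$$
For $x\in\ov\Om$, $\p u(x)$ is the set of slopes of affine functions that lie below $u$ in $\ov\Om$ and agree with it at $x$. Positive constants $c$, $C$ may depend on $u$, $\Om$ and the parameters already fixed, but never on the index $j$ of a sequence. Statements about sequences are meant for large $j$.

From now on we assume the following.

\smallskip

H1) $\Om\subset\{x_n>0\}$ is bounded, open and convex, and near $0$ it is the region above a graph $x_n=\psi(x')$ with $0\le\psi\le C|x'|^2$.

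H2) $u\in C(\ov\Om)$ is convex, $u(0)=0$ and $\nabla u(0)=0$.

H3) $u(x',\psi(x'))=(\frac12+o(1))|x'|^2$ as $x'\to0$.

H4) $\det D^2u=(1+o(1))\,d^\alpha$ as $x\to0$, where $d$ is positive and concave in $\Om$, and $x_n-C|x'|^2\le d\le x_n$ near $0$.

\smallskip

By H3 and convexity,
\begin{equation}\label{zero}
\mbox{the origin is the only zero of $u$ in $\ov\Om\cap\{x_n=0\}$.}
\end{equation}
We measure the growth of $u$ by the convex function
$$m(t):=\min\{u(x):\ x\in\ov\Om,\ x_n=t\},$$
which is unchanged by slidings. By H2, $m(t)=o(t)$ as $t\to0$.

\begin{thm}[Growth estimate]\label{T1}
Under H1--H4, $m(t)\le(\kappa+o(1))\,t^\beta$ as $t\to0$.
\end{thm}

\begin{thm}\label{T2}
Under H1--H4, there is a sliding $A$ such that $u(Ax)=(1+o(1))\,U(x)$ as $x\to0$ in $A^{-1}\ov\Om$.
\end{thm}

\begin{proof}[Theorem \ref{T2} implies Theorem \ref{T0}]
The function $d_{\p\Om}$ is concave in $\Om$. The interior ball gives H1 and $x_n-C|x'|^2\le d_{\p\Om}\le x_n$ near $0$. Choose a matrix $D$ and $s>0$ with $Q_0(Dx')=\frac12|x'|^2$ and $s^\beta g(0)=\det D^2Q_0$. Then $u(Dx',sx_n)$ satisfies H1--H4 with $d(x)=s^{-1}d_{\p\Om}(Dx',sx_n)$. This change of variables conjugates slidings to slidings, and $a=\kappa s^{-\beta}$.
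\end{proof}

\section{Preliminaries and rescaling}\label{s3}

Besides John's lemma and the linear strong maximum principle, we use the following standard facts. In F1--F3, $S$ is a bounded open convex set and $v,w\in C(\ov S)$ are convex; see \cite{F} for proofs.

\smallskip

F1) {\it Comparison.} If $\det D^2w\ge\det D^2v$ in $S$, then $w-v$ attains its maximum on $\p S$.

F2) {\it Volume estimates.} If $\det D^2v\ge\lambda$ in $S$, then $\lambda|S|^2\le C(n)(\osc_Sv)^n$. If $\det D^2v\le\lambda$ in $S$ and $v=0$ on $\p S$, then we have Alexandrov's estimates
$$|v|^n\le C(n)\lambda|S|^2,\qquad |v(x)|^n\le C(n)\lambda|S|(\diam S)^{n-1}\dist(x,\p S).$$

F3) {\it Interior regularity} \cite{C1,C2}. If $v$ is constant on $\p S$ and $\det D^2v$ is smooth and positive on $\ov S$, then $v\in C^\infty(S)$.

F4) {\it Pointwise Hessians} (\cite[Chapter 6]{EG}, \cite[Section 4]{M}). A convex function is twice differentiable a.e. Its pointwise Hessian and the determinant of this Hessian are the densities of the absolutely continuous parts of its distributional Hessian and of its Monge-Amp\`ere measure. Both singular parts are nonnegative.

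F5) {\it Compactness} \cite[Theorems 7.6 and 7.17]{RW}. Let $v_j:\R^n\to[0,\infty]$ be convex and uniformly bounded on a fixed ball. Then a subsequence converges to a lower semicontinuous convex function $v:\R^n\to[0,\infty]$ in the following sense: $v_j\to v$ locally uniformly in the interior $O$ of $\{v<\infty\}$, and
\begin{equation}\label{lsc}
v(y)\le\liminf v_j(y_j)\qquad\mbox{whenever $y_j\to y$.}
\end{equation}
The Monge-Amp\`ere measures then converge weakly in $O$ \cite{F}.

\smallskip

The first lemma will allow us to replace $d$ by $x_n$.

\begin{lem}\label{l1}
For all $\theta\in(0,\frac12)$ and $\eta>0$ we have $u\ge\theta|x'|^2-\eta x_n$ near $0$.
\end{lem}

\begin{proof}
Choose $r$ such that $\det D^2u\le1$ in $\Om\cap B_r$ and $u>\theta|x'|^2$ on $\p\Om\cap\ov{B_r}\setminus\{0\}$. On the compact set $\ov\Om\cap\p B_r$ the function $u-\theta|x'|^2$ is positive where $x_n=0$, so it is at least $-Cx_n$. We compare $u$ with $\theta|x'|^2+C_1x_n^2-C_2x_n$, taking first $C_1$ and then $C_2$ large, and find
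\begin{equation}\label{rough}
u\ge\theta|x'|^2-C_2x_n\qquad\mbox{in $\Om\cap B_r$.}
\end{equation}
For $y\in\Om$ close to $0$ let
$$\ell(x):=\theta\,(2y'\cdot x'-|y'|^2)-\eta x_n,\qquad G:=\{x\in\Om\cap B_r:\ u<\ell\}.$$
In $G$ we have $u+\eta x_n\le|y'||x'|$. Together with \eqref{rough} this gives $|x'|\le C|y'|$ and $x_n\le C|y'|^2$, with $C$ independent of $y$. Thus $\ov G\subset B_r$ and $|G|\le C|y'|^{n+1}$. Since $\ell\le\theta|x'|^2\le u$ on $\p\Om\cap B_r$, we have $u=\ell$ on $\p G$. By F2,
$$u(y)\ge\ell(y)-C|G|^{2/n}\ge\theta|y'|^2-\eta y_n-C|y'|^{2+2/n}.$$
This suffices, because $\theta<\frac12$ is arbitrary.
\end{proof}

{\bf Admissible rescalings.} We consider sequences
\begin{equation}\label{vj}
v_j(x):=\frac1{h_j}(u-\ell_j)(T_jx),\qquad x\in\ov\Om_j,\quad\Om_j:=T_j^{-1}\Om,
\end{equation}
extended by $+\infty$ outside $\ov\Om_j$. Here $h_j>0$,
\begin{gather*}
\ell_j(x)=\ell_j(0)+p_j\cdot x'+\sigma_jx_n\le u(x)\quad\mbox{in $\ov\Om$},\\
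T_jx=T_j'x'+x_nX_j,\qquad X_j=(X_j',t_j),\quad t_j>0,
\end{gather*}
and $T_j'$ is an invertible linear map of $\R^{n-1}$. We call the sequence {\it admissible} if
\begin{equation}\label{adm}
t_j\to0,\qquad\sigma_j\to0,\qquad h_j+\|T_j\|^2=o(t_j),\qquad|\ell_j(0)|+|p_j|^2=O(h_j).
\end{equation}
We set
$$N_j:=\sqrt{h_j}\,(T_j')^{-1},\qquad q_j:=p_j/\sqrt{h_j},\qquad\Lambda_j:=(\det T_j)^2\,t_j^\alpha\, h_j^{-n},$$
so that
\begin{equation}\label{det}
\Lambda_j(\det N_j)^2=t_j^\beta/h_j .
\end{equation}

Let the sequence be admissible. Then $q_j$ and $v_j(0)$ are bounded, and
\begin{equation}\label{en}
h_jT_j^{-1}e_n=t_j^{-1}\big(-\sqrt{h_j}\,N_jX_j',\ h_j\big)=o(1+\|N_j\|).
\end{equation}
With $d_j:=t_j^{-1}d\circ T_j$, hypothesis H4 becomes
\begin{equation}\label{eqj}
\det D^2v_j=(1+o(1))\,\Lambda_j\,d_j^\alpha,\qquad x_n-o(1)\le d_j\le x_n,
\end{equation}
uniformly in $\Om_j\cap B_R$ for each fixed $R$. We parametrize the lower part of $\p\Om_j$ by
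$$b_j(k):=T_j^{-1}\big(\sqrt{h_j}\,k,\ \psi(\sqrt{h_j}\,k)\big),\qquad k\in\R^{n-1}.$$
By H1, H3 and \eqref{en}, along any sequence $k=k_j$ with $\sqrt{h_j}\,k_j\to0$ we have
\begin{equation}\label{bd}
\begin{split}
b_j(k)&=N_jk+o(1+\|N_j\|)\,|k|^2,\\
v_j(b_j(k))&=(\tfrac12+o(1))|k|^2-q_j\cdot k+v_j(0).
\end{split}
\end{equation}

\section{Compactness and the tangential bound}\label{s4}

In the next proposition the matrix $N$ may be singular, and the limit $v$ may be discontinuous or infinite on the boundary of $O$.

\begin{prop}\label{p1}
Let $v_j$ be an admissible sequence such that

a) $\Lambda_j\ge c$, and $v_j\le C$ on a fixed ball $B$;

b) $\limsup_j\min_{\{x_n=K\}}v_j<\infty$ for every $K>1$.

\noindent Then for each $R$ the sets $\{v_j\le R\}$ are uniformly bounded. Along a subsequence $\Lambda_j\to\Lambda\in(0,\infty)$, $N_j\to N$, and $v_j\to v$ as in F5. The interior $O$ of $\{v<\infty\}$ contains points with $x_n$ arbitrarily large, and it is invariant under translation by $Nk$ for all $k\in\R^{n-1}$. In $O$ we have $\det D^2v=\Lambda x_n^\alpha$ and
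\begin{equation}\label{sc}
v(x+Nk)+v(x-Nk)-2v(x)\le|k|^2 .
\end{equation}
\end{prop}

\begin{proof}
{\it Step 1: Compactness.} After shrinking $B$ about its center $x_0$ we have $x_n\ge c$ in $B$. Then \eqref{eqj} and F2 give $\Lambda_j\le C$.

Let $R$ be large, and suppose that for infinitely many $j$ there is $y_j$ with $v_j(y_j)\le R$ and $|y_j-x_0|=\rho$. The convex hull of $B$ and $\frac12(B+y_j)$ has volume at least $c\rho$, and on it $x_n\ge c$ and $0\le v_j\le R$. By \eqref{eqj} and F2, $\rho^2\le CR^n$ with $C$ independent of $\rho$. Hence the convex sets $\{v_j\le R\}$ are uniformly bounded.

By \eqref{bd}, the points $b_j(k)$ with $|k|=1$ lie in one of these sets. Thus $\|N_j\|\le C+o(1+\|N_j\|)$, and $N_j$ is bounded. We pass to a convergent subsequence, and \eqref{eqj} gives the equation for $v$. By \eqref{lsc} and b), $v$ is finite at some point of each plane $\{x_n=K\}$, $K>1$. By \eqref{lsc} and \eqref{bd}, it is finite on the subspace $N\R^{n-1}$. The assertions about $O$ follow by convexity.

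\step{Step 2: A subsolution.} Fix $k$ and $M>0$, and let $e:=Nk$. Choose an affine map $z:\R\to\R^n$ with $z([0,M])\subset O$ whose last component is $z_n(s)=z_n(0)+ns$. For $\lambda<1$ close to $1$ define
\begin{gather*}
\Phi_\pm(x):=\lambda\Big(x\pm\big(1-\frac{x_n}M\big)e\Big)+(1-\lambda)\,z(x_n),\\
w:=\frac1{2\lambda}\,(v\circ\Phi_++v\circ\Phi_-).
\end{gather*}
The affine maps $\Phi_\pm$ send $\Sigma:=\ov O\cap\{x_n\le M\}$ into $O$. So $w$ is finite, convex and continuous in a neighborhood of $\Sigma$.

Let $\mu:=\lambda+n(1-\lambda)>1$. Then $\det D\Phi_\pm=\lambda^{n-1}\mu$, and $\Phi_\pm(x)\cdot e_n\ge x_n$ when $x_n\ge0$. By F4 and the concavity of $\det^{1/n}$,
\begin{equation}\label{sub}
\det D^2w\ge\lambda^{n-2}\mu^2\,\Lambda x_n^\alpha\qquad\mbox{where $x_n>0$,}
\end{equation}
and $\lambda^{n-2}\mu^2=1+n(1-\lambda)+O((1-\lambda)^2)>1$.

Convexity gives two upper bounds for $w$ in $\Sigma$:
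\begin{align}
w(x)&\le\frac12\sum_\pm v\Big(x\pm\big(1-\frac{x_n}M\big)e\Big)+\frac{1-\lambda}\lambda\,C_1,\label{w1}\\
w(x)&\le v(x)+C_2(\lambda).\label{w2}
\end{align}
Here $C_1:=\max_{[0,M]}v\circ z$ does not depend on $\lambda$. To see \eqref{w2}, write $\Phi_\pm(x)=\lambda x+(1-\lambda)\tilde z$. The point $\tilde z=z(x_n)\pm\frac\lambda{1-\lambda}(1-\frac{x_n}M)e$ stays in a compact subset of $O$.

\step{Step 3: Comparison.} Let $\eta>0$ satisfy $(1+\eta)^n<\lambda^{n-2}\mu^2$, and let $\bar x\in O$ with $\bar x_n<M$. We claim that
\begin{equation}\label{cl}
w(\bar x)-(1+\eta)\,v(\bar x)\le\frac12|k|^2+\frac{1-\lambda}\lambda\,C_1 .
\end{equation}
Letting $\eta\to0$, then $\lambda\to1$, and then $M\to\infty$ in \eqref{cl}, we obtain \eqref{sc}.

To prove the claim we compare $w$ with $v_j$, whose boundary values are known. Take $R>\max\{v(\bar x),C_2(\lambda)/\eta\}$ and let
$$G_j:=\{x\in\Om_j:\ v_j<R,\ x_n<M\}.$$
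These sets contain $\bar x$ and are uniformly bounded. By \eqref{lsc} their limit points lie in $\Sigma$, so $w$ is continuous on $\ov G_j$. By \eqref{eqj}, \eqref{sub} and F1, the maximum of $w-(1+\eta)v_j$ over $\ov G_j$ is attained at some $y_j\in\p G_j$. Along a subsequence $y_j\to y\in\Sigma$ and $v_j(y_j)\to V\ge v(y)$. The left side of \eqref{cl} is then at most $w(y)-(1+\eta)V$. We may assume that one of three cases holds for all $j$.

If $v_j(y_j)=R$, then $w(y)\le R+C_2(\lambda)\le(1+\eta)V$ by \eqref{w2}.

If $y_j\cdot e_n=M$, then $w(y)\le V+\frac{1-\lambda}\lambda C_1$ by \eqref{w1}.

If $y_j\in\p\Om_j$, then $y_j=b_j(k_j)$ with $\sqrt{h_j}\,k_j\to0$, because $T_jy_j\to0$. By \eqref{bd} the $k_j$ are bounded, $y\cdot e_n=0$, $b_j(k_j\pm k)\to y\pm e$, and
$$v_j(b_j(k_j+k))+v_j(b_j(k_j-k))=2v_j(y_j)+|k|^2+o(1).$$
Now \eqref{lsc} and \eqref{w1} give $w(y)\le V+\frac12|k|^2+\frac{1-\lambda}\lambda C_1$.

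Since $V\ge0$, \eqref{cl} follows in each case.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s5}

If $u$ has a zero other than the origin, then $m(t)=0$ for small $t$ by \eqref{zero} and convexity, and there is nothing to prove. So we assume in this section that $u>0$ in $\ov\Om\setminus\{0\}$.

Fix $0<\eps<\frac1{2n}$. For $r>0$ small we have
\begin{equation}\label{obs}
x\cdot\xi-u(x)\le\frac{1+\eps}2|\xi'|^2\qquad\mbox{if $x\in\p\Om$, $|\xi|\le r$.}
\end{equation}
Indeed, on $\p\Om$ near $0$ we have $u-\xi_nx_n\ge|x'|^2/(2+2\eps)$ by H1 and H3, and on the rest of $\p\Om$ the left side is negative. Define
\begin{gather*}
P(x,\xi):=x\cdot\xi-u(x)-\frac{1+2\eps}2|\xi'|^2,\\
E(t):=\max\{P(x,\xi):\ x\in\ov\Om,\ x_n\le t,\ \xi\in\p u(x),\ |\xi|\le r\}.
\end{gather*}
The pairs $(x,\xi)$ with $\xi\in\p u(x)$ and $|\xi|\le r$ form a compact set that contains $(0,0)$. Hence $E$ is nonnegative, bounded, nondecreasing and upper semicontinuous.

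\begin{prop}\label{p2}
We have
$$L:=\limsup_{t\to0}\ t^{-\beta}E(t)\le\frac1{\beta(1-2n\eps)}.$$
\end{prop}

\begin{proof}[Proposition \ref{p2} implies Theorem \ref{T1}]
If $m'(t)$ exists and $x$ realizes $m(t)$, then $m'(t)e_n\in\p u(x)$. Also $m'(t)\to0$ as $t\to0$. Thus, for a.e.\ small $t$,
$$\Big(\frac mt\Big)'=\frac{tm'-m}{t^2}\le\frac{E(t)}{t^2}\le(L+o(1))\,t^{\beta-2}.$$
Integrating from $0$ gives $\limsup t^{-\beta}m(t)\le\kappa/(1-2n\eps)$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
We may assume that $0<L\le\infty$.

\step{Step 1: Choice of scales.} There are $t_j\to0$ and $\gamma\in[0,\beta]$, with $\gamma=\beta$ if $L<\infty$, such that
\begin{equation}\label{peak}
t_j^{-\beta}E(t_j)\to L,\qquad E(st_j)\le(s^\gamma+o(1))\,E(t_j)\quad\mbox{for each $s>0$.}
\end{equation}
If $L<\infty$, any sequence that realizes the upper limit will do. If $L=\infty$, let $t_j$ maximize $t^{-\beta}E(t)\,e^{-(\log t)^2/j}$ over $(0,1]$. The maximal values tend to infinity, so $t_j^{-\beta}E(t_j)\to\infty$ and $t_j\to0$. By maximality,
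$$E(st_j)\le s^{\gamma_j}e^{(\log s)^2/j}E(t_j),\qquad\gamma_j:=\beta+\tfrac2j\log t_j\le\beta .$$
Since $E$ is nondecreasing, the choice $s=2$ gives $\gamma_j\ge-(\log2)/j$. So a subsequence of $\gamma_j$ converges to some $\gamma\in[0,\beta]$.

Let $(X_j,\xi_j)$ realize $E(t_j)>0$, and write $\xi_j=(p_j,\sigma_j)$. By \eqref{obs}, $X_j\in\Om$. Lowering $t_j$ to $X_j\cdot e_n$ does not change $E(t_j)$ and preserves \eqref{peak}. We may therefore assume that $X_j\cdot e_n=t_j$.

\step{Step 2: The section at $X_j$.} The supporting function of $u$ at $X_j$ with slope $\xi_j$ is
$$\ell_j(x):=\xi_j\cdot x-h_j,\qquad h_j:=E(t_j)+\frac{1+2\eps}2|p_j|^2 .$$
With $2\delta:=\eps/(1+2\eps)$ we have
\begin{equation}\label{gap}
\frac{1+\eps}2|p_j|^2\le(1-2\delta)\,h_j .
\end{equation}

Let $(X,\xi)$ be a limit point of $(X_j,\xi_j)$. Then $X\in\p\Om\cap\{x_n=0\}$ and $P(X,\xi)\ge0$. By \eqref{obs}, $\xi'=0$. Hence $u(X)=0$, so $X=0$, and H2 gives $\xi_n\le0$. In other words $X_j\to0$, $p_j\to0$ and $\limsup\sigma_j\le0$. By Lemma \ref{l1},
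$$h_j=X_j\cdot\xi_j-u(X_j)\le\frac{1+\eps}2|p_j|^2+(\sigma_j+o(1))\,t_j .$$
In view of \eqref{gap}, $0<2\delta h_j\le(\sigma_j+o(1))\,t_j$. Therefore
\begin{equation}\label{small}
\sigma_j\to0,\qquad h_j=o(t_j).
\end{equation}

By \eqref{obs} and \eqref{gap}, $u-\ell_j\ge2\delta h_j$ on $\p\Om$. So the section
$$S_j:=\{u<\ell_j+\delta h_j\}$$
is compactly contained in $\Om$. It shrinks to the origin, since $\ell_j\to0$ and $u$ has no other zero.

\step{Step 3: Normalization.} We find $T_j$, with $T_je_n=X_j$, such that the sequence \eqref{vj} is admissible, satisfies a) of Proposition \ref{p1}, and
\begin{equation}\label{norm}
\{v_j<\delta\}\subset B_C,\qquad\dist\big(\{v_j\le\delta/2\},\{v_j\ge\delta\}\big)\ge c .
\end{equation}

By John's lemma there is a linear map $T_j$ with $B_1(y_j)\subset T_j^{-1}S_j\subset B_n(y_j)$ for some $y_j$. After a rotation we may assume that it preserves $\{x_n>0\}$. Define $v_j$ by \eqref{vj}. In $T_j^{-1}S_j=\{v_j<\delta\}$ we have $\det D^2v_j=(1+o(1))\,\omega_j^\alpha$, where $\omega_j$ is a multiple of $d\circ T_j$. Since $\omega_j$ is positive and concave,
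$$\omega_j\ge\tfrac12\,\omega_j(y_j)\quad\mbox{in $B_{1/2}(y_j)$},\qquad\omega_j\le(n+1)\,\omega_j(y_j)\quad\mbox{in $T_j^{-1}S_j$}.$$
The first bound and F2 give $\omega_j(y_j)\le C$. The second bound and Alexandrov's estimate then give the distance bound in \eqref{norm}.

Let $Z_j:=T_j^{-1}X_j$, so that $v_j(Z_j)=0$. The distance bound gives $Z_j\cdot e_n\ge c$. Since $v_j(0)=1$, both $Z_j$ and $(1-\frac\delta2)Z_j$ lie in $T_j^{-1}S_j$, hence $|Z_j|\le C$. The map $x\mapsto x'+x_nZ_j$ and its inverse are therefore bounded. We replace $T_j$ by its composition with this map. Now $T_je_n=X_j$, $v_j(e_n)=0$, and \eqref{norm} holds. In particular $v_j<\delta$ in $B_c(e_n)$.

Every $X\in T_jB_c(e_n)$ lies in $S_j$ and has $X\cdot e_n\le2t_j$. By Lemma \ref{l1} and \eqref{small},
$$\tfrac14|X'|^2-o(t_j)\le u(X)\le|p_j||X'|+o(t_j).$$
Since $|p_j|^2\le2h_j=o(t_j)$, we get $|X|^2=o(t_j)$ uniformly. Thus $\|T_j\|^2=o(t_j)$, and \eqref{adm} holds. Finally $\Lambda_j\ge c$, by \eqref{eqj} and Alexandrov's estimate in $\{v_j<\delta\}$.

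\step{Step 4: The limit.} If $\zeta\in\p v_j(x)$, then $\p u(T_jx)$ contains the vector $\xi$ given by
$$\xi'=\sqrt{h_j}\,(q_j+N_j^{\mathsf T}\zeta'),\qquad\xi_n=\sigma_j+\zeta\cdot h_jT_j^{-1}e_n .$$
Provided that $|\xi|\le r$, the definition of $E$ gives $P(T_jx,\xi)\le E(t_jx_n)$, that is
\begin{equation}\label{Pj}
1+x\cdot\zeta-v_j(x)-\frac{1+2\eps}2\,|q_j+N_j^{\mathsf T}\zeta'|^2\le\frac{E(t_jx_n)}{h_j}.
\end{equation}
Equality holds for $x=e_n$, $\zeta=0$.

We first use this to check b). Given $K>1$, let $s:=K^\beta$ and let $z_j$ minimize $v_j-sx_n$. Comparing with the value at $e_n$, we see that $s\,z_j\cdot e_n-v_j(z_j)\ge s$. For $\zeta=se_n$ we have $\xi=\xi_j+s(h_j/t_j)e_n\to0$, so \eqref{Pj} applies at $z_j$ and gives
$$E(t_j\,z_j\cdot e_n)\ge E(t_j)+sh_j\ge(1+K^\beta)\,E(t_j).$$
By \eqref{peak} and the monotonicity of $E$, $z_j\cdot e_n>K$. The segment from $e_n$ to $z_j$ thus crosses $\{x_n=K\}$, and $v_j\le sx_n$ on it. This proves b).

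Let $v$, $O$, $N$, $\Lambda$ be given by Proposition \ref{p1}. We may also assume that $q_j\to q$ and $E(t_j)/h_j\to\theta\in[0,1]$. By \eqref{norm}, the set $S:=\{x\in O:\ v<\delta/2\}$ contains $e_n$, is bounded, and has its $c$-neighborhood in $O$. So $v$ is smooth in $S$ by F3, and $v(e_n)=0$, $\nabla v(e_n)=0$.

At each $x\in S$ the subgradients of $v_j$ converge to $\nabla v(x)$. The corresponding $\xi$ tend to $0$, by \eqref{en} and the boundedness of $N_j$. From \eqref{Pj} and \eqref{peak} we obtain
\begin{equation}\label{touch}
F:=1+x\cdot\nabla v-v-\frac{1+2\eps}2\,|q+N^{\mathsf T}\nabla_{x'}v|^2\le\theta x_n^\gamma\qquad\mbox{in $S$,}
\end{equation}
with equality at $e_n$.

\step{Step 5: The touching point.} Let
$$Y:=x-(1+2\eps)\,N(q+N^{\mathsf T}\nabla_{x'}v),\qquad H:=N^{\mathsf T}(D^2_{x'}v)\,N .$$
Then $Y_n=x_n$, and $0\le H\le I$ by \eqref{sc}. We have $\nabla F=(D^2v)\,Y$, and differentiating once more,
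$$v^{il}F_{il}=Y\cdot\nabla\log\det D^2v+\operatorname{div}Y=\alpha+n-(1+2\eps)\tr H .$$

From now on we evaluate at $e_n$. The first order condition in \eqref{touch} is $(D^2v)\,Y=\theta\gamma e_n$. Solving for $Y_n=1$ gives
\begin{equation}\label{first}
\theta\gamma\,v^{nn}=1 .
\end{equation}
In particular $\theta>0$ and $\gamma>0$. The second order condition gives
$$\alpha+n-(1+2\eps)\tr H\le\theta\gamma(\gamma-1)\,v^{nn}=\gamma-1\le1+\alpha .$$
Hence $\tr(I-H)=n-1-\tr H\le2n\eps$. The eigenvalues of $H$ lie in $[0,1]$, so
$$\det H\ge1-\tr(I-H)\ge1-2n\eps .$$
On the other hand $\det D^2_{x'}v=\Lambda v^{nn}$ by Cramer's rule. By \eqref{first} and \eqref{det},
$$\det H=\frac{\Lambda(\det N)^2}{\theta\gamma}=\frac1\gamma\,\lim_{j\to\infty}\frac{t_j^\beta}{E(t_j)}.$$
It follows that $L\le1/(\gamma(1-2n\eps))$. So $L$ is finite, which means that $\gamma=\beta$, and the proposition is proved.
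\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s6}

For small $t>0$ let $X(t)=(t\tau(t),t)$ be a point that realizes $m(t)$, and let
$$v_t(x):=t^{-\beta}\,u\big(t^{\beta/2}x'+x_nX(t)\big).$$

\step{Step 1: Limits of $v_t$.} By \eqref{zero}, $X(t)\to0$ as $t\to0$. Since $m(t)=o(t)$, Lemma \ref{l1} gives $|X(t)|^2=o(t)$. So for any $t_j\to0$ the sequence $v_{t_j}$ is admissible, with $\ell_j=0$, $h_j=t_j^\beta$, $N_j=I$ and $\Lambda_j=1$. By Theorem \ref{T1},
\begin{equation}\label{min}
\min_{\{x_n=s\}}v_{t_j}\le\kappa s^\beta+o(1)\qquad\mbox{for each $s>0$,}
\end{equation}
and for $s=1$ the minimum is attained at $e_n$. This gives b) of Proposition \ref{p1}. Also a) holds, since $v_{t_j}$ is bounded at $e_n$ and at the points $b_j(\pm e_i)=\pm e_i+o(1)$, $i<n$, hence on their convex hull.

Let $v\ge0$ be a limit given by Proposition \ref{p1}. Since $N=I$ and $v(0)=0$, the set $O$ is the whole half-space $\{x_n>0\}$, and there
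\begin{equation}\label{lim}
\det D^2v=x_n^\alpha,\qquad D^2_{x'}v\le I,\qquad\inf_{\{x_n=s\}}v\le\kappa s^\beta .
\end{equation}
The last inequality holds because the minimum points in \eqref{min} stay bounded. Moreover $e_n$ minimizes $v$ on $\{x_n=1\}$.

\step{Step 2: We show that $v=U$ in $\{0<x_n\le1\}$.} Let $f:=v-\kappa x_n^\beta$. At a.e.\ point, for all $\zeta=(\zeta',1)$,
$$x_n^\alpha=\det D^2v\le v_{\zeta\zeta}\,\det D^2_{x'}v\le v_{\zeta\zeta},$$
as one sees by writing $D^2v$ in the basis $e_1,\dots,e_{n-1},\zeta$. By F4, $f$ is convex. Hence $s\mapsto\inf_{\{x_n=s\}}f$ is convex. By \eqref{lim} this function lies between $-\kappa s^\beta$ and $0$, so it vanishes identically. Thus $f\ge0$ and $f(e_n)=0$.

Since $v(se_n)\le s\,v(e_n)$ for $s\le1$, we have $f(se_n)\to0$ as $s\to0$. By convexity $f(se_n)=0$ for $0<s\le1$. Now $f\ge0$ and $D^2_{x'}f\le I$ give $f\le\frac12|x'|^2$ for $0<x_n\le1$. In other words $v\le U$ in this strip, with equality on the $x_n$ axis.

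By the arithmetic-geometric mean inequality,
$$x_n^\alpha\Delta_{x'}v+v_{nn}\ge n\,x_n^\alpha=x_n^\alpha\Delta_{x'}U+U_{nn}$$
a.e., and by F4 also in the sense of distributions. So $v-U$ is a locally Lipschitz weak subsolution of a linear, locally uniformly elliptic equation in divergence form. The strong maximum principle \cite[Theorem 8.19]{GT} gives $v=U$ in the strip.

The sequence $t_j$ was arbitrary, hence
\begin{equation}\label{conv}
v_t\to U\quad\mbox{locally uniformly in $\{0<x_n\le1\}$, as $t\to0$.}
\end{equation}

\step{Step 3: The slidings converge.} The convex function $v_t(\cdot,s)$ attains its minimum at $x'=s\,t^{-\alpha/2}(\tau(st)-\tau(t))$. By \eqref{conv} this point tends to $0$, uniformly for $s\in[\frac12,1]$. That is,
$$\sup_{1/2\le s\le1}|\tau(st)-\tau(t)|=o(t^{\alpha/2}).$$
Since $\alpha>0$, we can sum over dyadic scales and find $\tau_0$ with $\tau(t)=\tau_0+o(t^{\alpha/2})$. Let $Ax:=(x'+\tau_0x_n,x_n)$. Then \eqref{conv} holds also for
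$$u_t(x):=t^{-\beta}u\big(A(t^{\beta/2}x',tx_n)\big)=v_t\big(x'+t^{-\alpha/2}(\tau_0-\tau(t))\,x_n,\ x_n\big).$$

\step{Step 4: Convergence up to the boundary.} Near $0$ the map $A^{-1}$ moves the points of $\p\Om$ by $O(|x'|^2)$, so $A^{-1}\Om$ and $u\circ A$ satisfy H1 and H3. Over $\{|x'|\le1\}$ the lower boundary of the domain of $u_t$ is therefore a graph of height $o(1)$, on which $u_t=\frac12|x'|^2+o(1)$.

Fix $\eta\in(0,\frac13)$, and let $x$ be a point in the domain of $u_t$ with $|x'|\le1$ and $x_n\le\eta$. By convexity on the vertical line through $x$,
$$2u_t(x+\eta e_n)-u_t(x+2\eta e_n)\le u_t(x)\le\max\big\{u_t(x',\eta),\ \tfrac12|x'|^2+o(1)\big\}.$$
By Step 3, $|u_t-U|\le C\eta^\beta+o(1)$ at all such points. Since $\eta$ is arbitrary, $u_t-U\to0$ uniformly on the part of the domain where $|x'|\le1$ and $x_n\le1$.

Finally, given $x\ne0$ near the origin in $A^{-1}\ov\Om$, we take $t^\beta=\max\{|x'|^2,x_n^\beta\}$. Then $u(Ax)-U(x)=o(t^\beta)=o(U(x))$. \qed

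\begin{thebibliography}{LLMZ}

\bibitem[BT]{BT} E. Bedford, B. A. Taylor, The Dirichlet problem for a complex Monge-Amp\`ere equation, {\it Invent. Math.} 37 (1976), 1--44.

\bibitem[C1]{C1} L. Caffarelli, A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity, {\it Ann. of Math.} 131 (1990), 129--134.

\bibitem[C2]{C2} L. Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation, {\it Ann. of Math.} 131 (1990), 135--150.

\bibitem[C3]{C3} L. Caffarelli, Some regularity properties of solutions of Monge Amp\`ere equation, {\it Comm. Pure Appl. Math.} 44 (1991), 965--969.

\bibitem[CNS]{CNS} L. Caffarelli, L. Nirenberg, J. Spruck, The Dirichlet problem for nonlinear second-order elliptic equations I. Monge-Amp\`ere equation, {\it Comm. Pure Appl. Math.} 37 (1984), 369--402.

\bibitem[DS]{DS} D. Drasin, D. F. Shea, P\'olya peaks and the oscillation of positive functions, {\it Proc. Amer. Math. Soc.} 34 (1972), 403--411.

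\bibitem[EG]{EG} L. C. Evans, R. F. Gariepy, {\it Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem[F]{F} A. Figalli, {\it The Monge-Amp\`ere equation and its applications}, European Mathematical Society, 2017.

\bibitem[GT]{GT} D. Gilbarg, N. S. Trudinger, {\it Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[HHW]{HHW} J. Hong, G. Huang, W. Wang, Existence of global smooth solutions to Dirichlet problem for degenerate elliptic Monge-Amp\`ere equations, {\it Comm. Partial Differential Equations} 36 (2011), 635--656.

\bibitem[I]{I} N. M. Ivochkina, An a priori estimate of $\|u\|_{C^2(\ov\Om)}$ for convex solutions of the Dirichlet problem for the Monge-Amp\`ere equation, {\it Zap. Nauchn. Sem. LOMI} 96 (1980), 69--79.

\bibitem[JT]{JT} H. Jian, X. Tu, A Liouville theorem for the Neumann problem of Monge-Amp\`ere equations, {\it J. Funct. Anal.} 284 (2023).

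\bibitem[K]{K} N. V. Krylov, Boundedly inhomogeneous elliptic and parabolic equations in a domain, {\it Izv. Akad. Nauk SSSR Ser. Mat.} 47 (1983), 75--108.

\bibitem[Le]{Le} N. Q. Le, Mixed inner variation and global Hessian integrability for degenerate Monge-Amp\`ere equations, arXiv:2611.17088.

\bibitem[LS]{LS} N. Q. Le, O. Savin, Schauder estimates for degenerate Monge-Amp\`ere equations and smoothness of the eigenfunctions, {\it Invent. Math.} 207 (2017), 389--423.

\bibitem[LLMZ]{LLMZ} J. Li, Y. Liu, X.-N. Ma, D. Zhang, Quadratic splitting for a weighted Monge-Amp\`ere equation on $(0,\infty)^l\times\R^m$, arXiv:2611.24760.

\bibitem[M]{M} R. J. McCann, A convexity principle for interacting gases, {\it Adv. Math.} 128 (1997), 153--179.

\bibitem[RW]{RW} R. T. Rockafellar, R. J-B. Wets, {\it Variational analysis}, Springer, 1998.

\bibitem[S1]{S1} O. Savin, Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge-Amp\`ere equation, {\it J. Amer. Math. Soc.} 26 (2013), 63--99.

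\bibitem[S2]{S2} O. Savin, A localization theorem and boundary regularity for a class of degenerate Monge-Amp\`ere equations, {\it J. Differential Equations} 256 (2014), 327--388; arXiv:1303.2897.

\bibitem[SZ]{SZ} O. Savin, Q. Zhang, Boundary regularity for Monge-Amp\`ere equations with unbounded right hand side, {\it Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 20 (2020), 1581--1619.

\end{thebibliography}

\end{document}
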